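\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,text={6.5in,9in},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}{Hypothesis}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Stability of localized solutions on fully infinite lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A wide localized state on a one-dimensional lattice inherits its isolated eigenvalues from the fronts and backs that bound it. Ruan, Hughes and Bramburger proved this for one and two pulses, away from the essential spectrum, and left open the case of several unbounded directions. We treat the lattice $\Z^d$ for every $d$, where corner states take over the role of fronts and backs. We prove that a pattern inherits the isolated eigenvalues of its corners with their multiplicities, and that the required separation does not depend on the shape of the pattern or on the number of corners. A family of such patterns is uniformly nonlinearly stable exactly when its corners are strictly spectrally stable, and the Evans function factorizes over the corners. For gradient systems we also count eigenvalues inside the essential spectrum generated by the edges, with a bounded remainder. As an application, a pinned one-dimensional front of the cubic--quintic Ginzburg--Landau lattice yields stable boxes of all large sizes in every dimension, with no smallness condition on the coupling.
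\end{abstract}

\section{Introduction}\label{sec:intro}

Bistable media often support stationary patches of one state surrounded by another; see \cite{BHL} for a review. With one unbounded direction, such a patch is a homoclinic orbit of a spatial dynamical system, and a great deal is known about it. With two or more there is no such description, and rigorous results are much scarcer.

Our guiding example is the Nagumo-type lattice
\begin{equation}\label{LDS}
\dot U_n=\theta(\Delta U)_n+f(U_n,\mu),\qquad n\in\Z^d,
\end{equation}
where $\Delta$ is the nearest-neighbour Laplacian, $\theta>0$, and $f$ is bistable. For $d=1$, pinned fronts and backs can be joined to form localized steady states \cite{BS1}. Ruan, Hughes and Bramburger \cite[Theorems 2.4 and 2.5]{RHB} showed that a well-separated one- or two-pulse state inherits the isolated eigenvalues of its fronts and backs, and that its Evans function is close to the product of theirs. Their proof uses exponential dichotomies. It therefore needs all but one direction to be bounded, and it stays away from the essential spectrum. They name fully infinite lattices, other lattice geometries and time-periodic patterns as open problems.

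We ask what determines the spectrum when all directions are unbounded. Fronts alone do not: Section~\ref{sec:weak} exhibits unstable squares whose sides are stable fronts. One needs the steady states that describe the pattern near its corners. We replace dichotomies by the decay of Green's functions, and build the resolvent of the pattern row by row from the resolvents of these states.

In one dimension, spectral inheritance goes back to \cite{AGJ}. It was proved for localized patterns of PDEs in \cite{MS}, and for any fixed number of fronts in periodic media in \cite{BdR}. Infinitely many point-like pulses are treated in \cite{ZM}. Planar lattice patterns have been analyzed at weak coupling \cite{MacKay,BS2}. We also draw on linear theory. Locating a spectrum by local models is the idea behind limit operators \cite{RRS} and the inclusion theorems of \cite{CCL,HMT}, and corner operators govern the low eigenvalues of magnetic Laplacians on polygons \cite{BD}. Our factorization is a relative of the Szeg\H{o}-type trace expansions for boxes \cite{Dietlein} and polygons \cite{Pfirsch}, and its proof is modelled on Brion's formula for lattice sums \cite{Brion}.

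The results go beyond \cite{RHB} in four ways. First, Theorem~\ref{thm:main} holds in every dimension and for general systems, with constants independent of the shape and of the number of corners, which may be infinite. The uniformity strengthens the result even for $d=1$. Second, Theorem~\ref{thm:stable} constructs the patterns and gives a necessary and sufficient condition for uniform nonlinear stability. Third, Theorem~\ref{thm:weyl} counts eigenvalues inside the essential spectrum, up to $\bO(1)$. For gradient systems and $d=1$ it confirms, outside the spectrum of the zero state, the expectation in \cite{RHB} that the spectrum of a plateau of length $N$ breaks into $\bO(N)$ eigenvalues. Fourth, Proposition~\ref{prop:boxes} verifies our hypotheses in all dimensions without assuming weak coupling.

Section~\ref{sec:results} states the hypotheses and theorems, which are proved in Section~\ref{sec:proofs}. Section~\ref{sec:app} treats the Ginzburg--Landau lattice, and Section~\ref{sec:disc} describes what remains open.

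\section{Stability of localized solutions}\label{sec:results}

Section~\ref{sec:local} introduces the estimates that replace dichotomies. Section~\ref{sec:main} contains the main results, Section~\ref{sec:evans} the Evans function, and Section~\ref{sec:ess} the count inside the essential spectrum.

\subsection{Exponential locality and the spectrum}\label{sec:local}

We use the maximum norm on $\R^d$ and write $B_r(n)=\{m\in\Z^d:|m-n|\le r\}$. Consider
\begin{equation}\label{sys}
\dot U_n=\F(U)_n:=F\big(\{U_{n+k}\}_{|k|\le r_0}\big),\qquad n\in\Z^d,\quad U_n\in\R^p,
\end{equation}
with $F\in C^2$. After grouping sites into unit cells, this covers triangular and honeycomb lattices as well as strips. A \emph{state} is a bounded sequence $U$. The linearization $L(U)=D\F(U)$ acts on $\ell^2=\ell^2(\Z^d,\C^p)$, and $\sigma(\cdot)$ denotes the spectrum on this space. The $p\times p$ entries $L(U)_{nm}$ vanish for $|n-m|>r_0$. On bounded sets of states,
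\begin{equation}\label{lip}
|L(U)_{nm}-L(V)_{nm}|\le C\max_{k\in B_{r_0}(n)}|U_k-V_k|.
\end{equation}

Throughout, $C$ may increase and $c,\beta>0$ may decrease finitely many times. The norm
\[
\|A\|_\beta=\sum_{k\in\Z^d}\e^{\beta|k|}\sup_n|A_{n,n+k}|
\]
is submultiplicative and dominates the operator norms on $\ell^2$ and $\ell^\infty$. We often use the inequality
\begin{equation}\label{split}
\sum_k\e^{-\gamma|n-k|}\big(\eps+\mathbf 1_{|k-n|>r}\big)\e^{-\gamma|k-m|}\le C\big(\eps+\e^{-\gamma r/3}\big)\e^{-\gamma|n-m|/3},
\end{equation}
obtained by splitting the first exponential into three equal factors. The next lemma is the Combes--Thomas estimate \cite{CT}.

\begin{lem}\label{lem:CT}
Let $A,A'$ have entries bounded by $M\e^{-\alpha|n-m|}$ and inverses on $\ell^2$ of norm at most $M$. There are $C,\beta>0$, depending only on $M,\alpha,d$, such that:
\begin{enumerate}
\item $|(A^{-1})_{nm}|\le C\e^{-\beta|n-m|}$.
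\item If $|(A-A')_{kl}|\le\eps\e^{-\alpha|k-l|}$ for all $k\in B_r(n)$ and all $l$, then for all $m$
\[
|(A^{-1}-A'^{-1})_{nm}|\le C(\eps+\e^{-\beta r})\e^{-\beta|n-m|}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix $m$ and $t>0$, and let $w$ be multiplication by $\e^{\beta\min\{|n-m|,t\}}$. Since $|w_k/w_l-1|\le\e^{\beta|k-l|}-1$, we have $\|wAw^{-1}-A\|\le C\beta\le1/(2M)$ for small $\beta$. Hence $\|wA^{-1}w^{-1}\|\le2M$, and $t\to\infty$ gives the first claim. For the second, apply \eqref{split} to $A^{-1}(A'-A)A'^{-1}$.
\end{proof}

\subsection{Main stability results}\label{sec:main}

\begin{hyp}\label{hyp:blocks}
We are given finitely many steady states $U^1,\dots,U^J$ of \eqref{sys}, called \emph{blocks}.
\end{hyp}

For $d=1$ the blocks are fronts and backs. For $d=2$ the typical block is a corner, which is close to one stable state inside a sector and to another outside it. Junctions, spots and planar fronts are also allowed.

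Put $L^j=L(U^j)$. Let $\Omega$ be the open set of $\lambda\in\C$ that, for every $j$, either lie outside $\sigma(L^j)$ or are isolated eigenvalues of $L^j$ of finite algebraic multiplicity. We write $m_j(\lambda)\ge0$ for this multiplicity, and call $\lambda\in\Omega$ a \emph{block eigenvalue} if some $m_j(\lambda)$ is positive.

\begin{defn}\label{def:assembled}
A state $U$ is \textbf{$(N,\eps)$-assembled} if there are a set $X\subset\Z^d$ of \emph{cores}, labels $j(x)\in\{1,\dots,J\}$, and a partition of $\Z^d$ into \emph{cells} $\Lambda_x\supset B_N(x)$, $x\in X$, such that
\begin{equation}\label{assembled}
|U_n-U^{j(x)}_{n-x}|\le\eps\qquad\text{whenever }\dist(n,\Lambda_x)\le N.
\end{equation}
For such a state we write $\eta=\eps+\e^{-\beta N}$.
\end{defn}

The cells may have any shape, and $X$ may be infinite. A pulse satisfying Hypotheses 2 and 4 of \cite{RHB} is $(N/2,C\e^{-\alpha N/2})$-assembled, with cores $\pm N$ and two half-lines as cells. Their two-pulse states are assembled in the same way from four cores.

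\begin{thm}\label{thm:main}
Assume Hypothesis~\ref{hyp:blocks}. Let $\mathcal K\subset\Omega$ be compact, and let $\lambda_1,\dots,\lambda_k$ be the block eigenvalues in $\mathcal K$. Let $\mathbb D_i\subset\Omega$ be disjoint closed disks centred at the $\lambda_i$ and containing no other block eigenvalue. Let $q_i$ be the size of the largest Jordan block at $\lambda_i$ among $L^1,\dots,L^J$. There are $C,\beta,\eta_*>0$ such that every $(N,\eps)$-assembled state $U$ with $\eta\le\eta_*$ has the following properties:
\begin{enumerate}
\item Each point of $\sigma(L(U))$ in $\mathcal K\cup\bigcup_i\mathbb D_i$ lies within $C\eta^{1/q_i}$ of some $\lambda_i$.
\item The spectral projection of $L(U)$ for $\mathbb D_i$ has rank
\[
\sum_{x\in X}m_{j(x)}(\lambda_i)\in\{0,1,\dots,\infty\}.
\]
\end{enumerate}
The constants do not depend on $X$, on the labels or on the cells.
\end{thm}

For eigenvalue problems that come from a lattice equation, this contains the eigenvalue counts of \cite[Theorems 2.4 and 2.5]{RHB}. The exponent $1/q_i$ does not deteriorate as cores are added. The operators $L(U)$ are uniformly bounded. Hence, if $\Omega$ contains the closed right half-plane and no block eigenvalue is purely imaginary or zero, the number of unstable eigenvalues is the sum of the numbers for the cores.

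\begin{thm}\label{thm:stable}
Assume Hypothesis~\ref{hyp:blocks}, and let $\gamma>0$. There are $C,\beta,\delta,\eta_*>0$, independent of the cores, labels and cells, such that:
\begin{enumerate}
\item Suppose $0\notin\sigma(L^j)$ for all $j$. For every $(N,\eps)$-assembled state $V$ with $\eta\le\eta_*$ there is a steady state $U$ with $\|U-V\|_\infty\le C\eps$. If $\F(0)=0$ and $V$ vanishes outside $B_R(0)$, then $|U_n|\le C\e^{-\beta(|n|-R)}$.
\item Suppose $\sigma(L^j)\subset\{\operatorname{Re}\lambda<-\gamma\}$ for all $j$. For every assembled steady state $U$ with $\eta\le\eta_*$, the solutions $\tilde U(t)$ of \eqref{sys} with $\|\tilde U(0)-U\|_\infty\le\delta$ satisfy
\begin{equation}\label{decay}
\|\tilde U(t)-U\|_\infty\le C\e^{-\gamma t}\|\tilde U(0)-U\|_\infty,\qquad t\ge0.
\end{equation}
\end{enumerate}
Conversely, suppose \eqref{decay} holds with some fixed $C,\gamma,\delta$ along a sequence of assembled steady states with $N\to\infty$ and $\eps\to0$, each having a core labelled $j$. Then $\sigma(L^j)\subset\{\operatorname{Re}\lambda\le-\gamma\}$.
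\end{thm}

The converse includes essential spectrum and needs no self-adjointness. It concerns \emph{uniform} stability, and so does not conflict with the stable pulses glued from unstable fronts in \cite{SS}. Theorem~\ref{thm:main} also has a Floquet version.

\begin{cor}\label{cor:floquet}
Let $F$ be autonomous, or $T$-periodic in $t$ with $F,DF,D^2F$ jointly continuous. Let the blocks and $U$ be bounded $T$-periodic solutions that satisfy \eqref{assembled} for all $t$. Then Theorem~\ref{thm:main} holds with the linearizations replaced by their monodromy operators.
\end{cor}

\subsection{Factorization of the Evans function}\label{sec:evans}

Now let $\F(0)=0$ and put $L^0=L(0)$. We call an assembled state \emph{localized at scale $R\ge N$} if $X\subset B_R(0)$ and $|U_n|\le C_0\e^{-\alpha(|n|-R)}$, where $C_0,\alpha>0$ are fixed. Then $L(U)-L^0$ is trace class. As Evans function we take the Fredholm determinant
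\[
D_U(\lambda)=\det\big((\lambda-L(U))(\lambda-L^0)^{-1}\big),\qquad\lambda\notin\sigma(L^0).
\]
It is analytic, and its isolated zeros are the eigenvalues of $L(U)$ with their algebraic multiplicities \cite[Chapter IV]{GK}. For a corner this determinant does not exist, because the edges are infinite. We construct a substitute under the following condition.

\begin{hyp}\label{hyp:cone}
There are $\tau_1,\dots,\tau_s\in\Z^d\setminus\{0\}$ and $C,c,\alpha>0$ such that for every $j$ and $n$ some $i$ satisfies
\[
|U^j_{m+\tau_i}-U^j_m|\le C\e^{-\alpha|n|}\qquad\text{for all }m\in B_{c|n|}(n).
\]
\end{hyp}

Thus, far from its core, each block is nearly periodic in some direction. For $d=1$ this holds for fronts that converge exponentially to fixed points or cycles.

\begin{thm}\label{thm:evans}
Assume Hypotheses~\ref{hyp:blocks} and~\ref{hyp:cone}, and let $\Omega'\subset\Omega\setminus\sigma(L^0)$ be a simply connected domain.
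\begin{enumerate}
\item There are analytic functions $D_j$ on $\Omega'$ that vanish at each $\lambda$ to order exactly $m_j(\lambda)$, and functions $\Theta_j(x,\lambda)$, polynomial in $x$ and analytic in $\lambda$, with $\Theta_j(0,\lambda)=0$, for which the following holds.
\item Fix a compact $\mathcal K\subset\Omega'$ and a bound on the number of cores. If $U$ is localized at scale $R$ and $R^{d+s}\eta$ is sufficiently small, then for some constant $c_U\ne0$ and uniformly on $\mathcal K$,
\[
D_U(\lambda)=c_U\exp\Big(\sum_{x\in X}\Theta_{j(x)}(x,\lambda)\Big)\Big[\prod_{x\in X}D_{j(x)}(\lambda)+\bO(R^{d+s}\eta)\Big].
\]
\end{enumerate}
\end{thm}

For a dilated polytope the cores are $Nv$, with $v$ running over the vertices. The exponent is then a polynomial in $N$, and the error is exponentially small whenever $\eps$ is. For $d=1$ the bracket is the approximation $D_fD_b+\bO(\e^{-\alpha N})$ of \cite{RHB}, up to normalization.

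\subsection{Extension into the essential spectrum}\label{sec:ess}

An isolated eigenvalue of a one-dimensional front becomes a band of spectrum once the front is extended along a line. For $d\ge2$ these bands belong to the essential spectrum of the corners, so Theorem~\ref{thm:main} says nothing about them. We count the eigenvalues that they produce for patterns with straight edges.

Let $\Gamma\subset\R^d$ be a finite union of segments $e=[v,v']$, called edges, whose endpoints form a set $\mathcal V\subset\Z^d$. Two edges may meet only in a common endpoint. Put $\rho(n)=\dist(n,N\mathcal V)$.

\begin{hyp}\label{hyp:edges}
The operator $L(U)$ is self-adjoint for every state $U$. There is a uniformly bounded family of states $U(N)$, $N\in\mathbb N$, with the following properties:
\begin{enumerate}
\item For each edge, $v'-v=\ell_e\tau_e$ with $\ell_e\in\mathbb N$ and $\tau_e\in\Z^d$. There is a $\tau_e$-periodic state $U^e$ such that, with $C,c,\alpha>0$ independent of $N$,
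\[
|U_n(N)-U^e_{n-Nv}|\le C\e^{-\alpha\rho(n)}\qquad\text{whenever }\dist(n,Ne)\le c\rho(n).
\]
\item There are finitely many \emph{background} states $W^i$ such that for all $r,\eps>0$ some $R$, independent of $N$, has this property: if $\dist(n,N\Gamma)>R$, then $U(N)$ is within $\eps$ of a translate of some $W^i$ on $B_r(n)$.
\end{enumerate}
\end{hyp}

For a polygon, $\Gamma$ is the boundary, the $U^e$ are planar fronts, and the backgrounds are the two homogeneous states. For a pulse of \cite{RHB}, $\Gamma=[-1,1]$, $U^e$ is the plateau, and the background is $0$.

Let $n_+(A)$ be the dimension of the positive spectral subspace of a self-adjoint operator $A$. Let $L^e(k)$ be the Bloch operator given by $L(U^e)$ on sequences with $u_{n+\tau_e}=\e^{\mathrm ik}u_n$ that are square summable over one period. Define
\[
\lambda_{\rm bg}=\max_i\,\sup\sigma(L(W^i)),\qquad
\nu_e(\lambda)=\frac1{2\pi}\int_0^{2\pi}n_+\big(L^e(k)-\lambda\big)\,\mathrm dk.
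\]

\begin{thm}\label{thm:weyl}
Assume Hypothesis~\ref{hyp:edges}. Let $I\subset(\lambda_{\rm bg},\infty)$ be a compact interval that contains no $\ell^2$-eigenvalue of any $L(U^e)$. There is a $C$ such that, for all large $N$ and all $\lambda\in I$,
\[
\Big|\,n_+\big(L(U(N))-\lambda\big)-N\sum_e\ell_e\,\nu_e(\lambda)\Big|\le C.
\]
\end{thm}

The condition on $I$ excludes only flat bands. Band edges, band crossings and embedded corner eigenvalues are all allowed. A bounded remainder is the best possible, because the count is an integer. Applying the theorem to $-L$ gives the count below the background spectrum.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:floquet}}

Write $L=L(U)$, and let $L^x$ be the linearization about $U^{j(x)}_{\cdot-x}$. Let $G,G^j,G^x$ denote the resolvents $(\lambda-L)^{-1}$, $(\lambda-L^j)^{-1}$, $(\lambda-L^x)^{-1}$. Let $x(n)$ be the core whose cell contains $n$. We may assume $\eps\le1$ and $N\ge4r_0$. The proof uses only the following consequences of \eqref{lip} and \eqref{assembled}:
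\begin{equation}\label{match}
\begin{aligned}
|L_{kl}|+|L^x_{kl}|&\le C\e^{-|k-l|}&&\text{for all }k,l,\\
|(L-L^x)_{kl}|&\le C(\eps+\e^{-N/4})\e^{-|k-l|}&&\text{if }\dist(k,\Lambda_x)\le N/2.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:patch}
For each $\gamma\in(0,1]$ there are $C,\beta>0$ with the following property. Suppose that $\lambda\notin\sigma(L^j)$ and $|G^j_{nm}|\le K\e^{-\gamma|n-m|}$ for all $j$, and that $CK\eta\le1$. Then $\lambda\notin\sigma(L)$, and
\[
\|G\|_\beta\le CK,\qquad|G_{nm}-G^{x(n)}_{nm}|\le CK^2\eta\,\e^{-\beta|n-m|}.
\]
\end{lem}

\begin{proof}
Set $Q_{nm}=G^{x(n)}_{nm}$, so that $\|Q\|_\beta\le CK$. Then
\[
Q(\lambda-L)=I+E,\qquad E_{nm}=\big[G^{x(n)}(L^{x(n)}-L)\big]_{nm}.
\]
By \eqref{match}, and \eqref{split} with $r=N/2$, we have $\|E\|_\beta\le CK\eta$. Similarly, $Q'_{nm}=G^{x(m)}_{nm}$ gives
\[
(\lambda-L)Q'=I+E',\qquad E'_{nm}=\big[(L^{x(m)}-L)G^{x(m)}\big]_{nm}.
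\]
The second line of \eqref{match} for $|n-m|\le N/2$, and the first line otherwise, give $\|E'\|_\beta\le CK\eta$. If both norms are at most $1/2$, then $\lambda-L$ has a left and a right inverse. The estimates follow from $G=(I+E)^{-1}Q$ and $G-Q=-EG$.
\end{proof}

\paragraph{Location of the spectrum.}
Remove the interiors of the disks from $\mathcal K\cup\bigcup_i\mathbb D_i$. What remains is compact and meets no $\sigma(L^j)$. On it, Lemma~\ref{lem:CT} gives the assumption of Lemma~\ref{lem:patch} with fixed $K$ and $\gamma$. Inside $\mathbb D_i$, each function $(\lambda-\lambda_i)^{q_i}G^j_{nm}(\lambda)$ is analytic. By the maximum principle, the assumption holds there with the same $\gamma$ and with $K=C|\lambda-\lambda_i|^{-q_i}$. This proves the first claim.

\paragraph{Multiplicities.}
Fix $i$, and let $\Pi,\Pi^j,\Pi^x$ be the spectral projections for $\mathbb D_i$. Integrating the resolvents over $\partial\mathbb D_i$ gives
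\begin{equation}\label{proj}
|\Pi^j_{nm}|\le C\e^{-\beta|n-m|},\qquad|\Pi_{nm}-\Pi^{x(n)}_{nm}|\le C\eta\,\e^{-\beta|n-m|}.
\end{equation}
The range of $\Pi^j$ has finite dimension $m_j=m_j(\lambda_i)$, so it is spanned by finitely many columns of $\Pi^j$. The same holds for the adjoint. Hence $\Pi^j=\Phi^j(\Psi^j)^*$, where $\Phi^j,\Psi^j:\C^{m_j}\to\ell^2$ have exponentially decaying columns and $(\Psi^j)^*\Phi^j=I$. In particular,
\begin{equation}\label{projloc}
|\Pi^x_{nm}|\le C\e^{-\beta(|n-x|+|m-x|)}.
\end{equation}

For each core $x$, translate $\Phi^{j(x)}$ and $\Psi^{j(x)}$ by $x$ and cut them off outside $B_N(x)$. These cubes are disjoint. We therefore obtain operators $\Phi,\Psi$ from the Hilbert sum $\mathcal H=\bigoplus_{x\in X}\C^{m_{j(x)}}$ to $\ell^2$ with
\[
\|\Phi\|+\|\Psi\|\le C,\qquad\|\Psi^*\Phi-I\|\le C\e^{-\beta N}.
\]
With $x=x(n)$, the entry $(\Phi\Psi^*)_{nm}$ equals $\Pi^x_{nm}$ if $n,m\in B_N(x)$, and is zero otherwise. In the latter case \eqref{projloc} gives $|\Pi^x_{nm}|\le C\e^{-\beta N/2}\e^{-\beta|n-m|/2}$. Together with \eqref{proj}, this yields $\|\Pi-\Phi\Psi^*\|\le C\eta$ after decreasing $\beta$.

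Now $\tilde\Pi=\Phi(\Psi^*\Phi)^{-1}\Psi^*$ is a projection of rank $\dim\mathcal H$, and $\|\Pi-\tilde\Pi\|\le C\eta<1$. Projections at distance less than one have the same rank \cite[Section I.4.6]{Kato}. This proves the theorem. \qed

\begin{proof}[Proof of Corollary~\ref{cor:floquet}]
It suffices to check \eqref{match} for the monodromy operators. By Gr\"onwall's inequality in $\|\cdot\|_3$, the evolution operators $Y(t,t')$ and $Y^x(t,t')$ have entries bounded by $C\e^{-3|n-m|}$ for $0\le t'\le t\le T$. Moreover,
\[
Y(T,0)-Y^x(T,0)=\int_0^TY(T,t)\big(L(t)-L^x(t)\big)Y^x(t,0)\,\mathrm dt.
\]
Apply \eqref{lip}, \eqref{assembled} and \eqref{split} with $\gamma=3$ and $r=N/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stable}}

\paragraph{Existence.}
The blocks are steady, so $\|\F(V)\|_\infty\le C\eps$. Lemmas~\ref{lem:CT} and~\ref{lem:patch} give $\|L(V)^{-1}\|_\beta\le C$. Write $\F(V+z)=\F(V)+L(V)z+\mathcal N(z)$. For $\|z\|_\infty,\|z'\|_\infty\le1$,
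\begin{equation}\label{quad}
|\mathcal N(z)_n-\mathcal N(z')_n|\le C(\|z\|_\infty+\|z'\|_\infty)\max_{B_{r_0}(n)}|z-z'|.
\end{equation}
Hence $z\mapsto-L(V)^{-1}[\F(V)+\mathcal N(z)]$ is a contraction of a ball of radius $C\eps$ in $\ell^\infty$, and its fixed point gives $U=V+z$. If $\F(0)=0$ and $V$ vanishes outside $B_R(0)$, then $\F(V)$ vanishes outside $B_{R+r_0}(0)$. The same argument then works in the norm $\sup_n\e^{\beta\dist(n,B_R(0))}|z_n|$, which gives the decay.

\paragraph{Stability.}
Choose $\gamma'>\gamma$ such that every $\sigma(L^j)$ lies in $\{\operatorname{Re}\lambda<-\gamma'\}$. Choose $M>\gamma'$ larger than the norms of all the linearizations. Apply Lemmas~\ref{lem:CT} and~\ref{lem:patch} on the compact set $\{\operatorname{Re}\lambda\ge-\gamma'\}\cap\{|\lambda|\le M\}$ and on the circle $|\lambda|=M$. They show that $\sigma(L)$ lies in $\{\operatorname{Re}\lambda<-\gamma',\ |\lambda|<M\}$, with $\|G\|_\beta\le C$ on the boundary of this region. A contour integral gives $\|\e^{tL}\|_\beta\le C\e^{-\gamma't}$.

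Let $z=\tilde U-U$ and $\zeta(t)=\sup_{t'\le t}\e^{\gamma t'}\|z(t')\|_\infty$. Variation of constants and \eqref{quad} give $\zeta(t)\le C\|z(0)\|_\infty+C\zeta(t)^2$ as long as $\zeta(t)\le1$. By continuity, \eqref{decay} follows for small $\delta$.

\paragraph{The converse.}
Differentiating the flow at $U$ in \eqref{decay} gives $\|\e^{tL(U)}\|_{\ell^\infty\to\ell^\infty}\le C\e^{-\gamma t}$. Translate a core labelled $j$ to the origin. Along the sequence, each entry of $\e^{tL(U)}$ converges to the corresponding entry of $\e^{tL^j}$, as the power series shows. Combining this with $\|\e^{tL^j}\|_1\le\e^{Ct}$, we get
\[
|(\e^{tL^j})_{nm}|\le\min\{C\e^{-\gamma t},\ \e^{Ct-|n-m|}\}.
\]
Summing over $n-m$ gives $\|\e^{tL^j}\|_{\ell^2\to\ell^2}\le C(1+t)^d\e^{-\gamma t}$. The spectral mapping theorem completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:evans}}

Let $g(n)=\tr G_{nn}$, and define $g^j$ and $g^x$ likewise. Let $g^0$ be the corresponding constant for $L^0$. The formula for the logarithmic derivative of a perturbation determinant \cite[Chapter IV]{GK} reads
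\begin{equation}\label{logder}
D_U'/D_U=\tr\big(G-(\lambda-L^0)^{-1}\big)=\sum_n\big(g(n)-g^0\big).
\end{equation}
We use summation by parts to concentrate this sum at the cores.

Let $\nabla_ih(n)=h(n-\tau_i)-h(n)$ and $\mathcal D=\nabla_1\cdots\nabla_s$. Choose $\xi\in\R^d$ with $\xi\cdot\tau_i\ne0$ for all $i$, and set
\[
\varpi(n)=\frac{(\xi\cdot n)^s}{s!\,\prod_i(\xi\cdot\tau_i)}.
\]
The transpose of $\mathcal D$ maps every translate of $\varpi$ to the constant $1$. So for exponentially decaying $h$ and every $x$,
\begin{equation}\label{parts}
\sum_n\varpi(n+x)\,\mathcal Dh(n)=\sum_nh(n).
\end{equation}

\paragraph{The functions $D_j$ and $\Theta_j$.}
Let $\lambda$ range over a compact subset of $\Omega'$ free of block eigenvalues. Given $n$, take $i$ from Hypothesis~\ref{hyp:cone}, and apply Lemma~\ref{lem:CT} to $\lambda-L^j$ and its translate by $\tau_i$. This gives $|\nabla_ig^j|\le C\e^{-\beta|n|}$ at all sites within a fixed distance of $n$. Hence
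\begin{equation}\label{Dg}
|\mathcal Dg^j(n)|\le C\e^{-\beta|n|}.
\end{equation}
Therefore
\[
S_j(x,\lambda)=\sum_n\varpi(n+x)\,\mathcal Dg^j(n)
\]
is polynomial in $x$ and analytic away from block eigenvalues.

At a block eigenvalue $\lambda_*$, the principal part of $G^j$ is the finite sum
\[
\sum_{k\ge0}(\lambda-\lambda_*)^{-k-1}(L^j-\lambda_*)^k\Pi^j.
\]
By \eqref{projloc}, its coefficients have exponentially decaying diagonals. Their traces are $m_j(\lambda_*)$ for $k=0$, and zero for $k\ge1$ by nilpotency. The series for $S_j$ converges uniformly on a small circle about $\lambda_*$, so its Laurent coefficients can be computed termwise. By \eqref{parts}, the principal part of $S_j(x,\cdot)$ is $m_j(\lambda_*)/(\lambda-\lambda_*)$ for every $x$.

Since $\Omega'$ is simply connected, the equations
\[
D_j'/D_j=S_j(0,\lambda),\qquad\partial_\lambda\Theta_j(x,\lambda)=S_j(x,\lambda)-S_j(0,\lambda)
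\]
have solutions with the properties in the first claim.

\paragraph{The error.}
Choose a smooth Jordan curve $\mathcal C\subset\Omega'$ that encloses $\mathcal K$ and avoids the block eigenvalues. For $\lambda\in\mathcal C$, Lemma~\ref{lem:patch} bounds $G$ uniformly. Put $y=\mathcal Dg-\sum_{x\in X}\mathcal Dg^x$.

If $n\in\Lambda_x$, then $\mathcal Dg(n)=\mathcal Dg^x(n)+\bO(\eta)$ by \eqref{match} and Lemma~\ref{lem:CT}. All other cores are farther than $N$ from $n$, so by \eqref{Dg} they contribute $\bO(\e^{-\beta N})$. Thus $|y(n)|\le C\eta$ everywhere.

If $|n|\ge2R$, comparison with $L^0$ in Lemma~\ref{lem:CT} gives $|g(n)-g^0|\le C\e^{-\beta|n|}$. Together with \eqref{Dg}, this gives $|y(n)|\le C\e^{-\beta|n|}$ for such $n$. Since $R\ge N$, equations \eqref{logder} and \eqref{parts} yield
\[
\frac{D_U'}{D_U}-\sum_{x\in X}S_{j(x)}(x,\lambda)=\sum_n\varpi(n)y(n)=\bO(R^{d+s}\eta),\qquad\lambda\in\mathcal C.
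\]
Integrating along $\mathcal C$, we find $c_U\ne0$ such that
\[
c_U^{-1}\e^{-\sum_x\Theta_{j(x)}(x,\lambda)}D_U(\lambda)-\prod_xD_{j(x)}(\lambda)=\bO(R^{d+s}\eta)
\]
on $\mathcal C$. The left side is analytic inside $\mathcal C$, so the maximum principle extends the bound to $\mathcal K$. \qed

\subsection{Proof of Theorem~\ref{thm:weyl}}

We reduce the count to a tube around $N\Gamma$, close each edge into a ring, and show that the corners change the count by $\bO(1)$. We begin with a standard localization estimate.

\begin{lem}\label{lem:IMS}
Let $A$ be self-adjoint, with $A_{nm}=0$ for $|n-m|>r_0$, and let $r\ge1$. If $\langle u,Au\rangle\le a\|u\|^2$ for every $u$ supported in a cube $B_r(y)$, then $A\le a+C\|A\|/r$.
\end{lem}

\begin{proof}
The operator $|B_r(0)|^{-1}\sum_y\mathbf 1_{B_r(y)}A\mathbf 1_{B_r(y)}$ is at most $a$. Its entries are $A_{nm}(1+\bO(r_0/r))$.
\end{proof}

\paragraph{Reduction to a tube.}
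Write $L_N=L(U(N))$. Fix $\lambda_0\in(\lambda_{\rm bg},\min I)$ and $M>\sup_N\|L_N\|+|\lambda_{\rm bg}|$. Let $\chi$ be the indicator of the tube $T_N=\{n:\dist(n,N\Gamma)\le R\}$. We claim that for large $R$, independent of $N$,
\[
\tilde L_N:=L_N-M\chi\le\lambda_0.
\]
Indeed, take $r$ large and $\eps$ small, and then choose $R$ by the second part of Hypothesis~\ref{hyp:edges}. Every cube of radius $r$ either lies in $T_N$, or sees $L_N$ within $C\eps$ of a translated background operator. In both cases Lemma~\ref{lem:IMS} applies with $a=\lambda_{\rm bg}+C\eps$.

Let $\chi^e$ be the indicator of the $R$-neighbourhood $T^e$ of the line $\R\tau_e$. The operator $\tilde L^e=L(U^e)-M\chi^e$ is the entrywise limit of translates of $\tilde L_N$ centred near the middle of $Ne$. Hence $\tilde L^e\le\lambda_0$ as well.

We now use the Birman--Schwinger principle. For $\lambda\in I$ put $A=\lambda-\tilde L_N>0$. Then $L_N-\lambda=M\chi-A$ is congruent to $MA^{-1/2}\chi A^{-1/2}-I$. The operators $A^{-1/2}\chi A^{-1/2}$ and $\chi A^{-1}\chi$ have the same nonzero eigenvalues. Therefore
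\begin{equation}\label{BS}
n_+(L_N-\lambda)=n_+(S_N),\qquad S_N=M\chi(\lambda-\tilde L_N)^{-1}\chi-I\quad\text{on }\ell^2(T_N).
\end{equation}

Define $S^e$ on $\ell^2(T^e)$ in the same way from $\tilde L^e$. The set $T^e$ has finitely many sites per period, so $S^e$ is a convolution operator on $\ell^2(\Z,\C^{p_e})$ for some $p_e$. By Lemma~\ref{lem:CT}, its symbol $a_e(z,\lambda)$ is analytic on a fixed annulus around $|z|=1$ and continuous in $\lambda$. It is Hermitian on $|z|=1$. The argument for \eqref{BS}, applied to each Bloch operator, gives
\begin{equation}\label{nu}
\nu_e(\lambda)=\frac1{2\pi}\int_0^{2\pi}n_+\big(a_e(\e^{\mathrm ik},\lambda)\big)\,\mathrm dk.
\end{equation}
Moreover, $\det a_e(\cdot,\lambda)\not\equiv0$. Otherwise $S^eu=0$ for some nonzero $u\in\ell^2(T^e)$, and $(\lambda-\tilde L^e)^{-1}u$ would be an eigenvector of $L(U^e)$ for $\lambda\in I$.

\paragraph{Closing the edges into rings.}
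Distinct edges meet only at endpoints, so $\dist(n,Ne')\ge c\rho(n)-C$ for $n$ within $R$ of $Ne$ and $e'\ne e$. After deleting $\bO(1)$ sites near the vertices, $T_N$ is therefore a disjoint union of pieces $T_{N,e}$. Each piece consists of $N_e=N\ell_e+\bO(1)$ consecutive periods of $Nv+T^e$. The deletion changes $n_+(S_N)$ by $\bO(1)$, and we keep the name $S_N$ for the remaining matrix.

Number the periods in $T_{N,e}$ by $t=0,\dots,N_e-1$, and put $\langle t\rangle=\min\{t,N_e-t\}$. Then $\rho(n)\ge c\langle t\rangle-C$ for $n$ in period $t$. For $n\in T_{N,e}$, the first part of Hypothesis~\ref{hyp:edges} shows that $\tilde L_N$ agrees with the translate of $\tilde L^e$ on $B_{c\rho(n)}(n)$, up to $C\e^{-\beta\rho(n)}$. By Lemma~\ref{lem:CT}, the $(n,m)$ entries of $S_N$ and of the translate of $S^e$ differ by at most
\[
C\e^{-\beta(\rho(n)+|n-m|)}\le C\e^{-\beta(\rho(n)+\rho(m))/2},\qquad n,m\in T_{N,e}.
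\]
If $m$ lies in another piece, then $|n-m|\ge c\rho(n)-C$, and $(S_N)_{nm}$ itself obeys a bound of this form.

Let $Z_e$ be the cyclic shift on $\C^{N_e}$ with a phase inserted in the link between $N_e-1$ and $0$. Its eigenvalues are $N_e$ equally spaced points on the unit circle. Choose the phase so that none of them is a zero of $\det a_e(\cdot,\lambda)$. Then $H_e=a_e(Z_e,\lambda)$ is Hermitian and invertible. Its entries differ from those of $S^e$ by the wrap-around terms. These are bounded by $C\e^{-\beta(N_e-|t-t'|)}$, and $N_e-|t-t'|\ge\langle t\rangle+\langle t'\rangle$. Altogether,
\[
S_N=\bigoplus_eH_e+E,\qquad|E_{tt'}|\le C\e^{-\beta(\langle t\rangle+\langle t'\rangle)},
\]
where $t,t'$ may belong to different edges.

Let $w$ be multiplication by $\e^{-b\langle t\rangle}$, with $0<b\le\beta/2$. The entries of $w^{-1}Ew^{-1}$ still decay exponentially in $\langle t\rangle+\langle t'\rangle$. So for each fixed $\eps_0>0$ this matrix is the sum of a Hermitian matrix of rank $\bO(1)$ and one of norm at most $\eps_0$. The min--max principle gives
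\begin{equation}\label{sandwich}
\sum_en_+(H_e-\eps_0w^2)-\bO(1)\le n_+(S_N)\le\sum_en_+(H_e+\eps_0w^2)+\bO(1).
\end{equation}

The eigenvalues of $H_e$ may be arbitrarily close to zero, so the smallness of $\eps_0$ alone does not control the two sides. The following lemma does.

\begin{lem}\label{lem:ring}
Let $\lambda_*\in I$. For every sufficiently small $b>0$ there is an $\eps_0>0$ such that
\[
n_+(H_e\pm\eps_0w^2)=N_e\,\nu_e(\lambda)+\bO(1),
\]
uniformly in $N$ and in $\lambda\in I$ near $\lambda_*$.
\end{lem}

\begin{proof}
We drop the index $e$ from $a,Z,H$. Take $b$ so small that $a$ is analytic on the closed annulus $|\log|z||\le3b$, and that all zeros of $\det a(\cdot,\lambda_*)$ in it lie on the unit circle. Let $\kappa$ be their number, with multiplicity. By Rouch\'e's theorem, for $\lambda$ near $\lambda_*$ the annulus contains exactly $\kappa$ zeros $z_i$, and $|\log|z_i||\le b/2$. Put
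\[
\psi(z)=\prod_{i=1}^\kappa(z-z_i),\qquad h(z)=\psi(z)a(z,\lambda)^{-1}.
\]
Then $h$ is analytic on the annulus and uniformly bounded on its boundary. Its Laurent coefficients are thus $\bO(\e^{-3b|k|})$. Since $\|w^{-1}Z^kw\|\le\e^{b|k|}$, we obtain $\|w^{-1}h(Z)w\|\le C$.

Cut the ring opposite $t=0$. That is, label its points by consecutive integers with $|t|=\langle t\rangle$, and let $Z_0$ be $Z$ with the link between the two extreme labels removed. Then $Z_0$ is nilpotent, so $\psi(Z_0)$ is invertible. Also $Z-Z_0$ has rank one, so $\psi(Z)-\psi(Z_0)$ has rank at most $\kappa$. The same is then true of $\psi(Z)^{-1}-\psi(Z_0)^{-1}$.

Each nonzero entry of $\psi(Z_0)^{-1}$ has the modulus of the Taylor coefficient of $1/\psi$ of order $|t-t'|$. This is at most $C(1+|t-t'|)^\kappa\e^{b|t-t'|/2}$. Hence $\|w\psi(Z_0)^{-1}w\|\le C$. It follows that
\[
wH^{-1}w=\big(w\psi(Z)^{-1}w\big)\big(w^{-1}h(Z)w\big)
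\]
is the sum of a matrix of norm at most $C_1$ and a matrix of rank at most $\kappa p_e$, with $C_1$ independent of $N$ and $\lambda$. So this Hermitian matrix has at most $\kappa p_e$ eigenvalues of modulus greater than $C_1$.

For $\epsilon\ne0$, the dimension of $\ker(H+\epsilon w^2)$ is the multiplicity of $-1/\epsilon$ as an eigenvalue of $wH^{-1}w$. With $\eps_0\le1/(2C_1)$ we conclude that
\[
\sum_{|\epsilon|\le\eps_0}\dim\ker(H+\epsilon w^2)\le\kappa p_e.
\]
The ordered eigenvalues of $H+\epsilon w^2$ are continuous in $\epsilon$, so $|n_+(H\pm\eps_0w^2)-n_+(H)|\le\kappa p_e$.

Finally, $n_+(H)$ is the sum of $n_+(a(z,\lambda))$ over $N_e$ equally spaced points of the unit circle. This function takes values in $[0,p_e]$ and has at most $\kappa$ discontinuities. By \eqref{nu}, the sum is $N_e\nu_e(\lambda)+\bO(1)$.
\end{proof}

Choose $b$ and $\eps_0$ that work for all edges. Then \eqref{BS}, \eqref{sandwich} and Lemma~\ref{lem:ring} prove the theorem for $\lambda$ near $\lambda_*$. Finitely many such neighbourhoods cover $I$. \qed

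\section{Application to lattice dynamical systems}\label{sec:app}

We apply the theory to \eqref{LDS} with the nonlinearity used in \cite{RHB},
\[
f(u,\mu)=-\mu u+2u^3-u^5,\qquad0<\mu<1.
\]
Its zeros are $0$ and $\pm U_\pm$, where $U_\pm(\mu)=(1\pm\sqrt{1-\mu})^{1/2}$. We have $f_u<0$ at $0$ and $U_+$, and $f_u>0$ at $U_-$. The system is the gradient flow of
\[
\mathcal E(U)=\frac\theta2\sum_{n\sim m}(U_n-U_m)^2+\sum_nW(U_n),\qquad W(u)=\tfrac12\mu u^2-\tfrac12u^4+\tfrac16u^6,
\]
where the first sum runs over nearest-neighbour bonds. Below the Maxwell point $\mu=3/4$ we have $W(U_+)<0$.

\subsection{Polygons at weak coupling}\label{sec:weak}

Fix $\mu$. Let $\omega$ assign a zero of $f$ to each site, and let $g_n$ be the local inverse of $f$ near $\omega_n$. For small $\theta$, independently of $\omega$, the map $U\mapsto\{g_n(-\theta(\Delta U)_n)\}_n$ contracts by a factor $1/2$ near $\omega$. Its fixed point is a steady state $U^\omega=\omega+\bO(\theta)$; compare \cite{MacKay}. Each iteration involves only nearest neighbours, so
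\begin{equation}\label{coding}
|U^\omega_n-U^{\omega'}_n|\le C2^{-r}\qquad\text{if }\omega=\omega'\text{ on }B_r(n).
\end{equation}

Let $P\subset\R^2$ be a convex polygon with integer vertices. Take $\omega=U_+$ on $NP$ and $\omega=0$ elsewhere. On every square of radius $cN$, the set $NP$ coincides with the sector at one of its vertices. By \eqref{coding}, $U^\omega$ is $(cN,C\e^{-\alpha N})$-assembled from the states coded by these sectors. Away from its apex, a sector is locally invariant along one of its sides. So \eqref{coding} also gives Hypothesis~\ref{hyp:cone}, and Hypothesis~\ref{hyp:edges} with $\Gamma=\partial P$. All of this remains true if $U_+$ is replaced by $U_-$ at the vertices, or on the whole boundary. We describe both cases for the square $[0,N]^2$, using that $L(U^\omega)$ is within $\bO(\theta)$ of the diagonal matrix with entries $f_u(\omega_n,\mu)$.

Suppose first that only the four vertices carry $U_-$. The planar fronts are strictly stable, while each corner has exactly one positive eigenvalue. By Theorem~\ref{thm:main}, the square has four unstable eigenvalues, exponentially close to that of the corner. Thus stability of the fronts does not imply stability of the pattern when $d\ge2$.

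Suppose next that the whole boundary carries $U_-$. The one-dimensional front has a linearization $L^f$ with one positive eigenvalue $\lambda_f$, and $L^e(k)=L^f-2\theta(1-\cos k)$. This gives the unstable band $[\lambda_f-4\theta,\lambda_f]$, and there are no flat bands. By Theorem~\ref{thm:weyl}, the number of eigenvalues of the square above $\lambda$ is
\[
\frac{4N}{\pi}\arccos\Big(1-\frac{\lambda_f-\lambda}{2\theta}\Big)+\bO(1),
\]
uniformly over the closed band.

\subsection{Stable boxes beyond weak coupling}

The next result assumes only that the one-dimensional front is pinned at one parameter value below the Maxwell point.

\begin{prop}\label{prop:boxes}
Let $\theta>0$ and $0<\mu_1<3/4$. Suppose that for $d=1$ and $\mu=\mu_1$, equation \eqref{LDS} has a steady state $\bar U\ge0$ with limits $0$ at $-\infty$ and $U_+(\mu_1)$ at $+\infty$. Then, for every $d\ge1$ and almost every $\mu\in(\mu_1,3/4)$:
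\begin{enumerate}
\item \textbf{Corner:} There is a positive steady state $U^{\rm c}$ with $\sigma(L(U^{\rm c}))\subset(-\infty,0)$ that satisfies Hypothesis~\ref{hyp:cone}. It tends to $U_+(\mu)$ as $\min_in_i\to\infty$, and to $0$ as $\min_in_i\to-\infty$.
\item \textbf{Boxes:} Every box $\prod_i[0,N_i]$ with $\min_iN_i$ large carries an exponentially localized steady state, assembled from the $2^d$ reflections of $U^{\rm c}$ with cores at the vertices. These states satisfy \eqref{decay} with constants independent of the box.
\end{enumerate}
\end{prop}

\begin{proof}
We construct minimal solutions, in the manner of \cite{CR}. We then use that monotone functions of $\mu$ are differentiable almost everywhere, as in Struwe's monotonicity trick \cite{Struwe}. It suffices to fix $\mu_2\in(\mu_1,3/4)$ and consider $\mu\in(\mu_1,\mu_2)$.

\emph{Step 1: monotone corners.} Call $V$ a subsolution if $\F(V)\ge0$ and a supersolution if $\F(V)\le0$. On a bounded set of states, $V\mapsto V+h\F(V)$ preserves order for small $h>0$. Consequently, a bounded supremum of subsolutions is a subsolution. Also, iterating this map from a subsolution with values in $[0,U_+]$ gives a steady state, which is the least bounded supersolution above it. On nonnegative states, $\F$ is nonincreasing in $\mu$.

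At $\mu_2$, minimize $\mathcal E$ over sequences with values in $[0,U_+(\mu_2)]$ supported in a large cube. The minimum is negative because $W(U_+)<0$. Since $W\ge0$ on $[0,U_-]$, a minimizer $\phi$ has $\max\phi>U_-(\mu_2)\ge U_-(\mu)$. Minimality gives $\F(\phi)_n\ge0$ where $\phi_n>0$, and this inequality is automatic where $\phi_n=0$. So $\phi$ is a subsolution at $\mu_2$, and hence at $\mu$.

For $A\subset\{1,\dots,d\}$, let $U^A=U^A(\mu)$ be the least steady state above
\[
\phi^A_n=\max\{\phi_{n-x}:x_i\ge0\text{ for all }i\in A\}.
\]
By minimality, $U^A$ is independent of $n_i$ for $i\notin A$ and nondecreasing in $n_i$ for $i\in A$. It is nonincreasing in $\mu$ and in $A$, and $U^\emptyset=U_+(\mu)$. It is positive, because a zero would spread to all neighbouring sites.

For $i\in A$ and large $k$, the sequence $\bar U_{n_i+k}$ is a supersolution above $\phi^A$, since $U_+(\mu_1)>\max\phi$. Hence $U^A\to0$ uniformly as $n_i\to-\infty$. Now send the coordinates in a subset $A'\subset A$ to $+\infty$. The monotone limit of $U^A$ is a steady state between $\phi^{A\setminus A'}$ and $U^{A\setminus A'}$, so it equals $U^{A\setminus A'}$. It follows that
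\begin{equation}\label{unif}
\sup_{n_i\ge t}|U^A_n-U^{A\setminus\{i\}}_n|\to0\qquad\text{as }t\to\infty,\quad i\in A.
\end{equation}
To see this, take any sequence of sites with $n_i\to\infty$. Pass to a subsequence in which every coordinate is constant or tends to $\pm\infty$. Both terms in \eqref{unif} then have the same limit.

\emph{Step 2: strict stability.} Fix a $\mu$ at which all the countably many monotone functions $\mu\mapsto U^A_n(\mu)$ are differentiable. Almost every $\mu$ qualifies. Regard $U^A$ as a state on $\Z^A$, with linearization $L_A$. The linearization on $\Z^d$ is $L_A$ plus $\theta$ times the Laplacian in the other variables, so its spectrum has the same supremum. We show by induction on $|A|$ that this supremum is negative. For $A=\emptyset$ it is $f_u(U_+,\mu)<0$.

By Step 1, on cubes of fixed radius far from the origin of $\Z^A$, the state $U^A$ is close to $0$ or to some $U^{A\setminus\{i\}}$. By induction and Lemma~\ref{lem:IMS}, $L_A-M\mathbf 1_{B_R(0)}\le-\delta$ for some $\delta>0$ and large $M,R$. The added term has finite rank, so the essential spectrum of $L_A$ lies in $(-\infty,-\delta]$.

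Put $y=-\partial_\mu U^A\ge0$. Differentiating the steady-state equation at each site gives $L_Ay=-U^A<0$. This forces $y>0$, since $y_n=0$ would give $(L_Ay)_n\ge0$. For real, finitely supported $u$, the classical ground state identity reads
\[
-\langle u,L_Au\rangle=\sum_n\frac{U^A_n}{y_n}u_n^2+\theta\sum_{n\sim m}y_ny_m\Big(\frac{u_n}{y_n}-\frac{u_m}{y_m}\Big)^2.
\]
By Fatou's lemma, $\langle u,L_Au\rangle<0$ for every nonzero real $u\in\ell^2$. So $L_A$ has no eigenvalue in $[0,\infty)$, which completes the induction.

\emph{Step 3: exponential convergence.} Let $i\in A$ and $z=U^A-U^{A\setminus\{i\}}$. Then $|(L(U^{A\setminus\{i\}})z)_n|\le Cz_n^2$. By Step 2 and Lemma~\ref{lem:CT}, this operator has an inverse with finite norm $\|\cdot\|_\beta$. With the bounded weight $w_n=\e^{\beta\min\{\max\{n_i,0\},t\}}$, we obtain
\[
\|wz\|_\infty\le C\|wz^2\|_\infty\le\tfrac12\|wz\|_\infty+C'.
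\]
The last inequality uses \eqref{unif}, and $C'$ is independent of $t$. Hence $|z_n|\le C\e^{-\beta n_i}$ for $n_i\ge0$. The same argument with $L(0)$ gives $U^A_n\le C\e^{\beta n_i}$ for $n_i\le0$.

Take $U^{\rm c}=U^{\{1,\dots,d\}}$. These two estimates give Hypothesis~\ref{hyp:cone}, with the coordinate vectors as the $\tau_i$: given $n$, use an index with $|n_i|=|n|$. This proves the first claim.

\emph{Step 4: boxes.} Let $N=\lfloor\min_iN_i/4\rfloor$ and $\hat n_i=\min\{n_i,N_i-n_i\}$. Set $V_n=U^{\rm c}_{\hat n}$ if all $\hat n_i\ge-N$, and $V_n=0$ otherwise. As cells take the $2^d$ orthants about the centre of the box. Within distance $N$ of the cell containing the origin, $\hat n_i\ne n_i$ only if both numbers are at least $N$. The other cells are similar. By Step 3, $V$ is $(N,C\e^{-\beta N})$-assembled from the reflections of $U^{\rm c}$. These are strictly stable by Step 2, so Theorem~\ref{thm:stable} gives the second claim.
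\end{proof}

\section{Discussion}\label{sec:disc}

On a fully infinite lattice, the isolated eigenvalues of a large pattern come from its corners, and their number can be read off corner by corner. The edges contribute bands, whose eigenvalues can be counted up to a bounded error in gradient systems. Uniform stability is decided by the corners alone, since their spectra already contain the information carried by the edges and the bulk. For the Ginzburg--Landau lattice, these results apply at any coupling for which the one-dimensional front is pinned below the Maxwell point.

Several questions remain open. Corollary~\ref{cor:floquet} locates Floquet multipliers only in $\Omega$. When an entire plateau oscillates autonomously, the multiplier $1$ lies outside $\Omega$, so the corollary does not decide stability in that case. Theorem~\ref{thm:weyl} requires self-adjointness and does not enter the background spectrum. Curved boundaries would generally need infinitely many blocks. Finally, we do not know whether the exceptional null set of parameters in Proposition~\ref{prop:boxes} can be removed.

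\begin{thebibliography}{99}\small
\bibitem{AGJ} J.~Alexander, R.~Gardner and C.~Jones. A topological invariant arising in the stability analysis of travelling waves. \emph{J. Reine Angew. Math.} 410 (1990).
\bibitem{BdR} L.~Bengel and B.~de Rijk. Multiple front and pulse solutions in spatially periodic systems. arXiv:2502.02467.
\bibitem{BD} V.~Bonnaillie-No\"el and M.~Dauge. Asymptotics for the low-lying eigenstates of the Schr\"odinger operator with magnetic field near corners. \emph{Ann. Henri Poincar\'e} 7 (2006).
\bibitem{BHL} J.~J. Bramburger, D.~J. Hill and D.~J.~B. Lloyd. Localized patterns. arXiv:2404.14987.
\bibitem{BS1} J.~J. Bramburger and B.~Sandstede. Spatially localized structures in lattice dynamical systems. \emph{J. Nonlinear Sci.} 30 (2020).
\bibitem{BS2} J.~J. Bramburger and B.~Sandstede. Localized patterns in planar bistable weakly coupled lattice systems. \emph{Nonlinearity} 33 (2020).
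\bibitem{Brion} M.~Brion. Points entiers dans les poly\`edres convexes. \emph{Ann. Sci. \'Ecole Norm. Sup.} 21 (1988).
\bibitem{CCL} S.~N. Chandler-Wilde, R.~Chonchaiya and M.~Lindner. On spectral inclusion sets and computing the spectra and pseudospectra of bounded linear operators. arXiv:2401.03984.
\bibitem{CT} J.-M. Combes and L.~Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Comm. Math. Phys.} 34 (1973).
\bibitem{CR} M.~G. Crandall and P.~H. Rabinowitz. Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems. \emph{Arch. Rational Mech. Anal.} 58 (1975).
\bibitem{Dietlein} A.~Dietlein. Full Szeg\H{o}-type trace asymptotics for ergodic operators on large boxes. arXiv:1710.00201.
\bibitem{GK} I.~C. Gohberg and M.~G. Kre\u{\i}n. \emph{Introduction to the Theory of Linear Nonselfadjoint Operators}. AMS, 1969.
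\bibitem{HMT} P.~Hege, M.~Moscolari and S.~Teufel. Computing the spectrum and pseudospectrum of infinite-volume operators from local patches. arXiv:2403.19055.
\bibitem{Kato} T.~Kato. \emph{Perturbation Theory for Linear Operators}. Springer, 2nd edition, 1976.
\bibitem{MacKay} R.~S. MacKay and J.-A. Sepulchre. Multistability in networks of weakly coupled bistable units. \emph{Physica D} 82 (1995).
\bibitem{MS} E.~Makrides and B.~Sandstede. Existence and stability of spatially localized patterns. \emph{J. Differential Equations} 266 (2019).
\bibitem{Pfirsch} B.~Pfirsch. A Szeg\H{o} limit theorem for translation-invariant operators on polygons. arXiv:1807.04714.
\bibitem{RRS} V.~Rabinovich, S.~Roch and B.~Silbermann. \emph{Limit Operators and Their Applications in Operator Theory}. Birkh\"auser, 2004.
\bibitem{RHB} B.~Ruan, J.~M. Hughes and J.~J. Bramburger. Stability of localized solutions to lattice dynamical systems. arXiv:2605.12605.
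\bibitem{SS} B.~Sandstede and A.~Scheel. Gluing unstable fronts and backs together can produce stable pulses. \emph{Nonlinearity} 13 (2000).
\bibitem{Struwe} M.~Struwe. The existence of surfaces of constant mean curvature with free boundaries. \emph{Acta Math.} 160 (1988).
\bibitem{ZM} S.~Zelik and A.~Mielke. Multi-pulse evolution and space-time chaos in dissipative systems. \emph{Mem. Amer. Math. Soc.} 198 (2009).
\end{thebibliography}

\end{document}
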